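# Decoupling and tail bounds for U-statistics of dependent variables

Claude

*Autonomous unpublished manuscript*

Let $X_1,\dots,X_n$ be random elements of a standard Borel space $S$, and let $f$ be a symmetric measurable function from $S^k$ into a separable Banach space $(B,\|\cdot\|)$. We are concerned with the size of
$$U=\sum_{1\le i_1<\dots<i_k\le n}f(X_{i_1},\dots,X_{i_k}).$$
Since $U$ does not depend on the order of the observations, we shuffle them and assume that they are exchangeable. Kernels which depend on the indices are included by making the index part of the observation. Let $\mu$ be the law of $X_1$. One would like to replace $U$ by
$$V=\sum_{i_1,\dots,i_k=1}^n f(Z^{(1)}_{i_1},\dots,Z^{(k)}_{i_k}),$$
where all the $Z_i^{(l)}$ are independent with law $\mu$.

For independent observations, such replacements were justified by de la Peña [6] for expectations of convex functions, and by de la Peña and Montgomery-Smith [7], [8] for tail probabilities. The exponential inequalities of [10] and [1], and much of the theory of U-processes, rest on these results. Their proofs exchange individual observations with independent copies. Under dependence this operation changes the law of the sample.

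Much less is known for the basic dependent models, such as determinantal processes, random spanning trees and random permutations. Hoeffding [11] compared sampling with and without replacement when $k=1$. For strongly Rayleigh measures and related classes there are concentration inequalities for Lipschitz functions [19], [3] and for sums of matrices [14]. Real polynomials in weakly dependent spins are treated in [2]. Closest to our subject is the work of Zou, Xu, Ding and Han [21], who decouple the moment generating function of real permutation statistics of order two.

In this paper we prove a decoupling inequality of every order, in every Banach space, for a class of sequences which contains these models. Let $\pi_t$ be the conditional law of $X_{t+1}$ given $Y_t=(X_1,\dots,X_t)$, so that $\pi_0=\mu$. For a signed measure $M$, write $|M|$ for its variation, $\|M\|=|M|(S)$, and $\langle M,u\rangle=\int u\,dM$. Our assumption is that, for some $K\ge1$, almost surely
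$$\pi_s\le K\pi_t\qquad(0\le t\le s\le n/2),\tag1$$
$$\|\pi_t-\pi_{t-1}\|\le K/n\qquad(1\le t\le n/2).\tag2$$

Throughout, the letter $\varepsilon$, with or without indices, denotes symmetric signs which are independent of one another and of everything else. We write $A\preceq A'$ if $E\Phi(A)\le E\Phi(A')$ for all continuous convex $\Phi:B\to\mathbb R$. For $1\le j\le k$ put
$$f_j(x_1,\dots,x_j)=n^{k-j}\,Ef(x_1,\dots,x_j,X_1,\dots,X_{k-j}),$$
$$T_j=\sum_{i_1,\dots,i_j=1}^n\varepsilon^{(1)}_{i_1}\cdots\varepsilon^{(j)}_{i_j}\,f_j(Z^{(1)}_{i_1},\dots,Z^{(j)}_{i_j}).$$
Each $T_j$ is a decoupled, degenerate U-statistic of independent variables.

**Theorem 1.** *Assume (1), (2) and $n\ge2k$. There is a constant $C$, depending only on $k$ and $K$, such that for every $\mu^k$-integrable kernel $f$,*
$$U-EU\preceq C\,(T_1+\dots+T_k).\tag3$$

This compares all moments, Laplace transforms and integrated tails at once. We can also compare the tails themselves, with no integrability assumption. Call the sequence *uniform* if, for each $j\le k$, the law of $(X_1,\dots,X_j)$ is $\mu^j$ conditioned on some set $D_j$.

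**Theorem 2.** *Assume (1), (2) and $n\ge2k$. There is a constant $C$, depending only on $k$ and $K$, with the following properties.*

*(i) If the sequence is uniform and $f$ vanishes off $D_k$, then*
$$P(\|U\|>t)\le C\,P(C\|V\|>t)\quad\text{for all }t>0.\tag4$$

*(ii) If $k=2$ and $U'$ is an independent copy of $U$, then, with no further assumption,*
$$P(\|U-U'\|>t)\le C\,P(C\|V\|>t)\quad\text{for all }t>0.\tag5$$

We give three families of examples. First, let $X_1,\dots,X_n$ list, in random order, the points of a point process with exactly $n$ points. Then $(n-t)\pi_t$ is the intensity of the remaining points, given that $X_1,\dots,X_t$ are present. Suppose that these measures decrease with $t$. Then $(n-t+1)\pi_{t-1}-(n-t)\pi_t$ is a probability measure, so $\|\pi_t-\pi_{t-1}\|\le2/(n-t)$. Hence (1) and (2) hold with $K=4$.

This covers every determinantal process whose kernel $\mathcal K$ is an orthogonal projection of finite rank, because the remaining intensity at $x$ is the squared distance from $\mathcal K(\cdot,x)$ to the span of $\mathcal K(\cdot,X_1),\dots,\mathcal K(\cdot,X_t)$. Uniform spanning trees and the eigenvalues of Haar unitary matrices are special cases. On a finite set, the condition asks only for pairwise nonpositive correlations after conditioning on the presence of any set of points. It therefore holds for bases of balanced matroids [9] and for all strongly Rayleigh sets of fixed size [4]. Every strongly Rayleigh set is the trace of one of fixed size [4, Theorem 4.2], so these are covered too, on letting $f$ vanish at the added points.

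Second, let $\tau$ be a uniform permutation of $\{1,\dots,n\}$, and let the $X_i$ list the pairs $(i,\tau(i))$ in random order. Now $\pi_t$ is uniform on $(n-t)^2$ pairs, and (1) and (2) hold with $K=8$. The same constant works for the edges of a uniform perfect matching, and so for the configuration model of random graphs. These sequences are uniform, as are samples without replacement. Thus (4) applies, for every $k$, to all statistics
$$\sum_{i_1<\dots<i_k}a_{i_1\cdots i_k}(\tau(i_1),\dots,\tau(i_k)).$$

Third, let $\xi_1,\dots,\xi_n$ take values in a finite set, and list the pairs $(i,\xi_i)$ in random order. Suppose that, after conditioning on any set of coordinates, each one-site probability is either zero or at least $b$. Suppose also that conditioning on one more coordinate changes the laws of the others by at most $\lambda$, summed in the norm $\|\cdot\|$. Then $K=\max(2/b,\,4+2\lambda)$ will do. These are standard hypotheses for spin systems at high temperature (cf. [5], [14]).

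To illustrate the transfer of results, let $k=2$ and let $f$ be real and bounded, with $\int f(x,y)\,d\mu(y)=0$. Then $T_1=0$. The inequality of Giné, Latała and Zinn [10, Theorem 3.3] for $T_2$ is equivalent to a bound on its moments, so (3) gives
$$P(|U-EU|>t)\le C\exp\Big(-\frac1C\min\Big\{\frac{t^2}{\sigma^2},\ \frac t\rho,\ \Big(\frac t\gamma\Big)^{2/3},\ \Big(\frac t{\|f\|_\infty}\Big)^{1/2}\Big\}\Big).$$
Here $\sigma=n\|f\|_{L^2(\mu^2)}$, $\gamma^2=n\sup_x\int f(x,y)^2d\mu(y)$, and $\rho$ is $n$ times the norm of $f$ as an operator on $L^2(\mu)$. For $\sum_{i<j}a_{ij}b_{\tau(i)\tau(j)}$, where $a$ and $b$ are symmetric with zero row sums, one gets $\sigma=\|a\|_{HS}\|b\|_{HS}/n$ and $\rho=\|a\|_{op}\|b\|_{op}/n$. The bounds of [1] for higher orders transfer in the same way.

Some limitations are unavoidable. There is no reverse inequality, since $U$ is constant for a sample which exhausts a population. The order $1/n$ in (2) cannot be increased: for a fair mixture of i.i.d. signs with means $\pm a$, $a\le1/2$, the left side of (2) is at most $2a^2$, while $\sum X_i$ has variance at least $n^2a^2$.

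Nor does (5) extend to $k=3$. List the pairs $(i,\xi_i)$, where the $\xi_i$ are independent signs. Let $h(x,y)$ be $1-1/n$ if $x$ and $y$ have the same index, and $-1/n$ otherwise. Let $v(i,\xi)=\xi1_{\{i=1\}}$, and take $f=v(x)h(y,z)+v(y)h(x,z)+v(z)h(x,y)$. Then $U=-\xi_1\binom{n-1}2/n$, whereas $EV^2\le9n$. This is why $f_j$ is defined with the true joint law of the sample.

We turn to the proofs. Fix versions $\pi_y$ of the conditional laws, so that $\pi_t=\pi_{Y_t}$. For a bounded symmetric kernel $f$ of order $d\ge0$, let $U_rf$ be its U-statistic based on $X_1,\dots,X_r$; if $d=0$ this is the constant $f$. For $y\in S^t$, let $F^r_tf(y)$ be the mean of $U_rf$ when the sequence is continued from $y$ by these conditional laws. Set
$$g_t^rf(x)=F_{t+1}^rf(Y_t,x)-F_t^rf(Y_t).$$
This function is linear in $f$, is determined by $Y_t$, and has $\pi_t$-mean zero. Moreover,
$$U_rf=F_t^rf(Y_t)+\sum_{s=t}^{r-1}g_s^rf(X_{s+1}).\tag6$$

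Martingales cannot be decoupled in a general Banach space. However, averaging (6) over the order of the sample turns it into a bounded combination of linear statistics with frozen coefficients. This is in the spirit of the Maurey–Pisier argument [20] and its discrete form in [13]. The difficulty is that the coefficients $g_t^rf$ need not be polynomials of bounded degree in the past. We control them by an exact recursion, Lemma 4, which involves only conditional pair correlations.

We use the following elementary properties of $\preceq$.

- (a) $E(A\mid\mathcal G)\preceq A$. A comparison which holds conditionally also holds unconditionally.
- (b) If $A\preceq aR$ and $A'\preceq a'R$ with $a,a'\ge0$, then $A+A'\preceq(a+a')R$, whatever the joint law of $A$ and $A'$. If $ER=0$, then $aR\preceq a'R$ for $0\le a\le a'$.
- (c) If the conditional law of each $A_s$, given the preceding ones, is $\preceq R$, then $\sum A_s\preceq\sum R_s$, where the $R_s$ are independent copies of $R$.
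- (d) $A-EA\preceq2\varepsilon A$.

Here (a) and (b) follow from convexity. For (c), replace the terms one at a time, starting with the last (cf. [16]). For (d), subtract an independent copy and use (b).

For a probability measure $\nu$ and a bounded measurable $u:S\to B$, write
$$L_\nu(u)=\sum_{i=1}^n\varepsilon_iu(W_i),$$
where the $W_i$ are independent with law $\nu$. If $\nu$ or $u$ is random, the $W_i$ are drawn conditionally on all the variables already defined.

**Lemma 1.** *Let $W'$ and $W$ have laws $\nu'$ and $\nu$. Let $M(x)$ be a measurable family of signed measures such that $\|M(x)\|\le\lambda$ for $\nu'$-almost all $x$ and $\int|M(x)|\,d\nu'(x)\le\lambda\nu$. Then*
$$\varepsilon\langle M(W'),u\rangle\preceq\lambda\,\varepsilon u(W),\qquad L_{\nu'}(\langle M(\cdot),u\rangle)\preceq\lambda L_\nu(u).$$
*In particular, $L_{\nu'}(u)\preceq KL_\nu(u)$ if $\nu'\le K\nu$.*

*Proof.* We may take $\lambda=1$. The function $\varphi(v)=\frac12(\Phi(v)+\Phi(-v))-\Phi(0)$ is convex, even, nonnegative and zero at the origin. By Jensen's inequality,
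$$E\varphi(\langle M(W'),u\rangle)\le E\int\varphi(u)\,d|M(W')|\le\int\varphi(u)\,d\nu .$$
This is the first assertion, and (c) gives the second. For the last, take $M(x)=\delta_x$. ∎

The next lemma produces a new independent sample, and will let us lower the order of the kernel.

**Lemma 2.** *Let $M_1,\dots,M_n$ be signed measures with $\|M_i\|\le\lambda/n$ and $|M_i|\le\lambda\nu$. Let $W_1,\dots,W_n$ be independent with law $\nu$. Then, for bounded $u_1,\dots,u_n$,*
$$\sum_i\varepsilon_i\langle M_i,u_i\rangle\preceq\frac{e\lambda}n\sum_{i,j}\varepsilon_i\varepsilon_j'\,u_i(W_j).$$

*Proof.* Write $M_i=\lambda c_i\nu$, so that $|c_i|\le1$ and $q_i=\int|c_i|\,d\nu\le1/n$. For each $i$, mark every index $j$ with probability $|c_i(W_j)|$, independently given the $W_j$. If exactly one index is marked, call it $J_i$ and put
$$\theta_i=\frac{\operatorname{sign}c_i(W_{J_i})}{e(1-q_i)^{n-1}}.$$
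Otherwise put $J_i=1$ and $\theta_i=0$. Then $|\theta_i|\le1$ and $E\,\theta_iu_i(W_{J_i})=\frac n{e\lambda}\langle M_i,u_i\rangle$. By (a) and the contraction principle,
$$\frac n{e\lambda}\sum_i\varepsilon_i\langle M_i,u_i\rangle\preceq\sum_i\varepsilon_i\theta_iu_i(W_{J_i})\preceq\sum_i\varepsilon_iu_i(W_{J_i}).$$
The last sum is the average over $\varepsilon'$ of $\sum_{i,j}(\varepsilon_i\varepsilon'_{J_i})\,\varepsilon_j'\,u_i(W_j)$. Given $W$, $J$ and $\varepsilon'$, the products $\varepsilon_i\varepsilon'_{J_i}$ are independent symmetric signs. So this double sum has the same law as the one in the statement. ∎

Put $\Delta_s(x)=\pi_{(Y_s,x)}-\pi_s$. If $s+1\le n/2$, then almost surely
$$\|\Delta_s(x)\|\le\frac Kn,\qquad|\Delta_s(x)|\le K\pi_s,\qquad\int|\Delta_s(x)|\,d\pi_s(x)\le\frac Kn\,\pi_s,\tag7$$
the first two for $\pi_s$-almost all $x$. These two follow from (2) and (1). For the third, exchangeability shows that the signed measure $\pi_s(dx)\Delta_s(x)(dz)$ on $S^2$ is symmetric. The two marginals of its variation are therefore equal, and the first is $\|\Delta_s(x)\|\pi_s(dx)$.

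**Lemma 3.** *Let $t<r\le n/2$, and let $u$ be a bounded function determined by $Y_t$, with $\langle\pi_t,u\rangle=0$. Then*
$$\sum_{i=t+1}^ru(X_i)\preceq4K^2L_{\pi_t}(u).$$

*Proof.* Condition on $Y_t$ and reveal the points one by one, as in [19]. For $t\le s<r$, the martingale difference of the sum at time $s+1$ is $\langle M_s(X_{s+1}),u\rangle$ minus its conditional mean, where
$$M_s(x)=\delta_x+(r-s-1)\Delta_s(x).$$
By (7) and (1), $\|M_s(x)\|\le2K$ and $\int|M_s(x)|\,d\pi_s(x)\le2K\pi_s\le2K^2\pi_t$. By (d) and Lemma 1, the conditional law of this difference is $\preceq4K^2\varepsilon u(W)$, where $W$ has law $\pi_t$. Apply (c), and use (a) to increase the number of terms to $n$. ∎

Let $f^x=f(x,\cdot)$, a kernel of order $d-1$.

**Lemma 4.** *Let $d\ge1$, $t<r\le n/2$, and $\ell_s=d\pi_s/d\pi_t$. Then $g_t^rf=u-\langle\pi_t,u\rangle$ $\pi_t$-almost everywhere, where*
$$u(x)=F_t^{r-1}f^x(Y_t)+\sum_{s=t}^{r-2}E\Big[\big\langle\ell_s(x)\Delta_s(x),\ g_s^{r-1}f+g_s^{r-1}f^x\big\rangle\ \Big|\ Y_t\Big].\tag8$$

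*Proof.* By exchangeability, $F^r_{t+1}f(Y_t,x)$ is a version of $E(U_rf\mid Y_t,X_r=x)$. We have $U_rf=U_{r-1}f+U_{r-1}f^{X_r}$. Apply the pointwise identity (6) to both terms, and write $h_s^x=g_s^{r-1}f+g_s^{r-1}f^x$. This gives
$$U_rf=F_t^{r-1}f(Y_t)+F_t^{r-1}f^{X_r}(Y_t)+\sum_{s=t}^{r-2}h_s^{X_r}(X_{s+1}).$$
Given $Y_s$ and $X_r=x$, the law of $X_{s+1}$ is $\pi_s+\Delta_s(x)$. Since $\langle\pi_s,h_s^x\rangle=0$, the term with index $s$ has conditional mean $\langle\Delta_s(x),h_s^x\rangle$.

Given $Y_t$, the joint law of $(Y_s,X_r)$ is $P(dY_s\mid Y_t)\,\ell_s(x)\,\pi_t(dx)$. Thus conditioning also on $X_r=x$ multiplies the law of $Y_s$ by $\ell_s(x)$. It follows that $g_t^rf-u$ does not depend on $x$. Its value is fixed by $\langle\pi_t,g_t^rf\rangle=0$. ∎

*Proof of Theorem 1.* By (1), the law of $(X_1,\dots,X_j)$ is at most $K^j\mu^j$ for $j\le k$. Both sides of (3) therefore depend continuously, in $L^1$, on $f\in L^1(\mu^k;B)$. It suffices to test Lipschitz convex functions, so we may assume that $f$ is bounded.

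For a kernel of order $d\le k$, define $T_j(f)$ as before with $d$ in place of $k$, and put $R(f)=T_1(f)+\dots+T_d(f)$. By changing the signs of entire sequences $\varepsilon^{(l)}$ we can change the signs of the $T_j(f)$ arbitrarily. Hence any subsum of $R(f)$ is $\preceq R(f)$.

We prove by induction on $d$ that there are constants $\alpha_d,\beta_d$, depending only on $d$ and $K$, such that for all bounded symmetric $f$ of order $d$,
$$L_{\pi_t}(g_t^rf)\preceq\beta_dR(f)\qquad(t<r\le n/2),\tag9$$
$$U_rf-EU_rf\preceq\alpha_dR(f)\qquad(r\le n/2).\tag{10}$$
For $d=0$ all these quantities vanish. Let $d\ge1$, and introduce the random kernel
$$f'=\sum_{i=1}^n\varepsilon_if^{Z_i},$$
where the $Z_i$ are independent with law $\mu$ and independent of the $X_i$. It has order $d-1$, and $R(f')$, formed with new variables, has the law of $T_2(f)+\dots+T_d(f)$. Thus $R(f')\preceq R(f)$.

To prove (9), take $u$ from Lemma 4. The sum $\sum_i\varepsilon_i\langle\pi_t,u\rangle$ is a conditional expectation of the symmetric vector $L_{\pi_t}(u)$, so $L_{\pi_t}(g_t^rf)\preceq2L_{\pi_t}(u)$. There are three kinds of terms in (8).

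For the first, Lemma 1 and (a) give
$$L_{\pi_t}\big(x\mapsto F_t^{r-1}f^x(Y_t)\big)\preceq K\,F_t^{r-1}f'(Y_t)\preceq K\,U_{r-1}f'\preceq K(1+\alpha_{d-1})R(f).$$
In the last step we used (10) conditionally on $f'$, and the fact that $E(U_{r-1}f'\mid f')$ has the law of $\binom{r-1}{d-1}n^{1-d}\,T_1(f)$.

In the other terms, (a) allows us to remove the conditional expectation. We then work conditionally on $Y_s$. By (1) and (7), the measures $M(x)=\ell_s(x)\Delta_s(x)$ satisfy
$$\|M(x)\|\le\frac{K^2}n,\qquad|M(x)|\le K^2\pi_s,\qquad\int|M(x)|\,d\pi_t(x)\le\frac Kn\pi_s .$$
Lemma 1 now gives
$$L_{\pi_t}\big(x\mapsto\langle M(x),g_s^{r-1}f\rangle\big)\preceq\frac{K^2}n\,L_{\pi_s}(g_s^{r-1}f).$$
For the remaining terms, apply Lemma 2 with $\nu=\pi_s$, conditionally on the sample drawn from $\pi_t$. Then use Lemma 1 to change the law of that sample to $\mu$. By linearity of $g_s^{r-1}$, and by (9) for $f'$,
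$$L_{\pi_t}\big(x\mapsto\langle M(x),g_s^{r-1}f^x\rangle\big)\preceq\frac{eK^3}n\,L_{\pi_s}(g_s^{r-1}f')\preceq\frac{eK^3}n\,\beta_{d-1}R(f).$$

Put $b=2K(1+\alpha_{d-1})+eK^3\beta_{d-1}$ and $\eta=2K^2/n$. Adding these bounds by (b), we obtain by induction on $r$ that
$$L_{\pi_t}(g_t^rf)\preceq\Big(b+\eta\sum_{s=t}^{r-2}b(1+\eta)^{r-2-s}\Big)R(f)=b(1+\eta)^{r-1-t}R(f).$$
This proves (9) with $\beta_d=be^{K^2}$.

For (10) we may assume $r\ge d$. Let $m=\max(d,\lceil r/2\rceil)$, and let $\mathcal A$ denote averaging over all permutations of $X_1,\dots,X_r$. By exchangeability, $\mathcal A$ is a conditional expectation. We have $U_rf=c\,\mathcal AU_mf$, where $c=\binom rd/\binom md\le(2e)^d$. Expand $U_mf$ by (6). Permutations of $X_{t+1},\dots,X_r$ leave the function $g_t^mf$ unchanged, so
$$U_rf-EU_rf=c\sum_{t=0}^{m-1}\frac1{r-t}\ \mathcal A\sum_{i=t+1}^rg_t^mf(X_i).$$
Here $\sum_{t<m}1/(r-t)\le d$. Lemma 3, (9), (a) and (b) give (10) with $\alpha_d=4K^2d(2e)^d\beta_d$. This completes the induction.

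Finally, averaging over permutations of the whole sample expresses $U$ as a conditional expectation of $U_{\lfloor n/2\rfloor}f$, multiplied by a constant at most $(3e)^k$. So (3) follows from (10). ∎

To pass to tail probabilities we truncate the kernel. We need the following result of Montgomery-Smith [18].

**Proposition 1.** *There is a universal constant $c$ such that the partial sums $\Sigma_j$ of i.i.d. random vectors in a separable Banach space satisfy*
$$P\Big(\max_{j\le n}\|\Sigma_j\|>t\Big)\le c\,P(c\|\Sigma_n\|>t)\quad\text{for all }t>0 .$$

Consider a nonnegative measurable function $\Psi$ of $k$ finite words with letters in $S$, which vanishes if one of the words is empty. Call it *subadditive* if, in each argument separately,
$$\max(\Psi(w),\Psi(w'))\le\Psi(ww')\le\Psi(w)+\Psi(w').$$
A *section* of $\Psi$ is obtained by freezing one or more arguments, possibly all, at one-letter words. We regard $\Psi$ and its sections as random variables by putting the samples $Z^{(l)}=(Z^{(l)}_1,\dots,Z^{(l)}_n)$ in the free arguments.

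Our example is $\Psi_f(w_1,\dots,w_k)$, the largest norm of a sum of $f$ over a product of blocks of consecutive letters, one block from each word. Apply Proposition 1 conditionally in each argument in turn, treating the maxima already taken as norms. Every sum over a product of blocks is a signed combination of $2^k$ sums over products of initial blocks. Hence
$$P(\Psi_f>t)\le c^kP\big((2c)^k\|V\|>t\big).\tag{11}$$

The next lemma is a multiparameter form of the inequality of Hoffmann-Jørgensen [12]; related inequalities appear in [10]. Below, $C_k$ denotes constants depending only on $k$.

**Lemma 5.** *There is $\delta_k>0$ with the following property. If $\Psi$ is subadditive, all its sections have mean at most $1$, and $\delta=P(\Psi>1)\le\delta_k$, then $E(\Psi-1)_+\le C_k\delta$.*

*Proof.* First take any bounded subadditive function of one word. Put $q=P(\Psi>1)$ and $\Psi^*=\max_i\Psi(Z_i)$. On $\{\Psi>1\}$, let $\tau$ be the first $i$ with $\Psi(Z_1\cdots Z_i)>1$. There we have $\Psi-1\le\Psi^*+\Psi(Z_{\tau+1}\cdots Z_n)$. By independence and monotonicity,
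$$E(\Psi-1)_+\le q+E(\Psi^*-1)_++qE\Psi .$$
Since $E\Psi\le1+E(\Psi-1)_+$, we get
$$E(\Psi-1)_+\le4q+2E(\Psi^*-1)_+\qquad\text{if }q\le\tfrac12.\tag{12}$$
This settles the case $k=1$.

Proceed by induction on $k$. Let $\Psi_d$ be the maximum of $\Psi$ when each of its first $d$ words is replaced by one of its letters. Each $\Psi_d$ is subadditive and at most $\Psi$. Also $\Psi_0=\Psi$ and $\Psi_k\le1$. It therefore suffices to deduce $E(\Psi_{d-1}-1)_+\le C_k\delta$ from a bound of the same form for $\Psi_d$.

Let $E_d$ and $P_d$ refer to the sample $Z^{(d)}$ alone, and put
$$q=P_d(\Psi_{d-1}>1),\qquad\rho=E_d(\Psi_d-1)_+,\qquad\Theta=E_d\Psi_{d-1}.$$
Then $Eq\le\delta$ and $E\rho\le C_k\delta$. On $\{q\le1/2\}$, inequality (12) gives $E_d(\Psi_{d-1}-1)_+\le4q+2\rho$, and so $\Theta\le3+2\rho$. Hence $P(\Theta>5)\le C_k\delta$.

Now $\Theta$ is a subadditive function of $k-1$ words whose sections have mean at most $1$. If $\delta_k$ is small enough, the induction hypothesis for $\Theta/5$ gives $E(\Theta-5)_+\le C_k\delta$. Consequently
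$$E(\Psi_{d-1}-1)_+\le4Eq+2E\rho+5P(q>\tfrac12)+E(\Theta-5)_+\le C_k\delta.\qquad∎$$

The removal of heavy subtuples in the next proof follows an idea used in [15] and [17].

**Lemma 6.** *There is $\delta_k'>0$ such that, if $\delta=P(\Psi_f>1)\le\delta'_k$, then there is a symmetric measurable set $G\subset S^k$ for which $h=f1_G$ is bounded and*
$$E(\Psi_h-2^k)_+\le C_k\delta,\qquad P(U_nh\ne U)\le C_kK^k\delta .$$

*Proof.* For $z\in S^j$, $0\le j\le k$, let $\Psi_f(z)$ be obtained by freezing $j$ arguments at the letters of $z$. Put $q(z)=P(\Psi_f(z)>1)$, a symmetric function of $z$. Fix a small $\theta>0$, depending only on $k$, and take $\delta_k'=\theta^{k+1}$. Call $z$ *heavy* if $q(z)>\theta^{k+1-j}$. The empty tuple is not heavy, and a $k$-tuple is heavy exactly when $\|f(z)\|>1$. Let $G$ consist of the $k$-tuples which have no heavy subtuple, the tuple itself included. Then $\|h\|\le1$.

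Fix $z\in S^j$ and $l\ge1$ of the free samples. Suppose that $z$ extends to a heavy tuple by one point from each of these samples. Then, conditionally on them, $\Psi_f(z)>1$ with probability greater than $\theta^{k+1-j-l}$. Therefore
$$P(z\text{ has such an extension})\le q(z)\,\theta^{-(k+1-j-l)}.\tag{13}$$
This is at most $\theta$ if $z$ is not heavy, and at most $\theta^{-k}\delta$ if $z$ is empty.

If $z$ has a heavy subtuple, then $\Psi_h(z)=0$. Otherwise $\Psi_h(z)=\Psi_f(z)$, unless some subtuple of $z$ has an extension as in (13). There are at most $2^k$ choices of the subtuple and the samples. Thus
$$P(\Psi_h(z)>1)\le(2^k+1)\theta\ \text{ for all }z,\qquad P(\Psi_h>1)\le C_k\delta .$$
It follows by downward induction that $E\Psi_h(z)\le2^{k-j}$ for $z\in S^j$, $j\ge1$. This is clear for $j=k$. For $j<k$, Lemma 5 applied to $\Psi_h(z)/2^{k-j-1}$ bounds its mean by $1+C_k\theta\le2$, provided $\theta$ is small enough. A last application of Lemma 5, to $\Psi_h/2^k$, proves the first assertion.

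For the second, fix $1\le j\le k$, and let $H$ be the set of heavy $j$-tuples with no heavy proper subtuple. For $z\in S^i$, $i\le j$, let $Q(z)$ count the ways of completing $z$ to a member of $H$ by one point from each of $j-i$ samples. If $i<j$, then $P(Q(z)>0)\le\theta$, by (13) or because $z$ is heavy and $Q(z)=0$.

We claim that $EQ(z)\le1$. This is clear for $i=j$. Assume it for longer tuples, and classify pairs of completions by the positions where their indices agree. This gives $EQ(z)^2\le(EQ(z))^2+2^kEQ(z)$. By the Cauchy–Schwarz inequality, $P(Q(z)>0)\ge EQ(z)/(EQ(z)+2^k)$. For $\theta\le2^{-k-1}$ we conclude that
$$EQ(z)\le2^{k+1}P(Q(z)>0)\le1,$$
which proves the claim. For the empty tuple, this inequality and (13) give $n^j\mu^j(H)\le C_k\delta$.

The law of $(X_1,\dots,X_j)$ is at most $K^j\mu^j$. So the probability that some $j$ of the $X_i$ form a member of $H$ is at most $C_kK^k\delta$. If this happens for no $j$, then $U_nh=U$. ∎

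*Proof of Theorem 2.* Put $\delta=P(\Psi_f>1)$. From now on $C$ depends only on $k$ and $K$. By (11) and homogeneity, it suffices to prove that $P(\|U\|>C)\le C\delta$ in case (i), and that $P(\|U-U'\|>C)\le C\delta$ in case (ii). We may assume $\delta\le\delta_k'$. Take $h$ from Lemma 6, and let $V_h$ be the sum $V$ formed with $h$.

In both cases we have, for $1\le j\le k$ and $\mu^j$-almost all $x$,
$$h_j(x)=c_j\,n^{k-j}\int h(x,w)\,d\mu^{k-j}(w),\qquad1\le c_j\le K^k .\tag{14}$$
In case (ii) this holds with $c_j=1$. In case (i), $h$ vanishes off $D_k$, and $w\in D_{k-j}$ for almost all $(x,w)\in D_k$. So (14) holds with $c_k=1$ and $c_j=1/\mu^{k-j}(D_{k-j})$ for $j<k$.

For any bounded $u$,
$$L_\mu(u)\preceq3\varepsilon\sum_{i=1}^nu(W_i).$$
Indeed, if $W'$ is an independent copy of $W$, then by (a), symmetry and (b),
$$L_\mu(u-\langle\mu,u\rangle)\preceq\sum_i\big(u(W_i)-u(W_i')\big)\preceq2\varepsilon\sum_iu(W_i),$$
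while $\sum_i\varepsilon_i\langle\mu,u\rangle\preceq\varepsilon n\langle\mu,u\rangle\preceq\varepsilon\sum_iu(W_i)$. Using this in each of the $j$ arguments, together with (14), we get
$$T_j(h)\preceq3^jc_j\,\varepsilon\,E(V_h\mid Z^{(1)},\dots,Z^{(j)})\preceq3^jc_j\,\varepsilon V_h .$$

Theorem 1 now yields $U_nh-EU_nh\preceq C_0\,\varepsilon V_h$, where $C_0$ depends only on $k$ and $K$. Take $\Phi(v)=(\|v\|-2^kC_0)_+$, and recall that $\|V_h\|\le\Psi_h$. Markov's inequality and the two bounds of Lemma 6 give
$$P\big(\|U-EU_nh\|>2^kC_0+1\big)\le C\delta .$$
In case (ii), apply this to both $U$ and $U'$. In case (i), we have $EU_nh=\binom nkn^{-k}\mu^k(D_k)^{-1}EV_h$, whose norm is at most $K^kE\Psi_h\le C$. This proves (4) and (5). ∎

## References

1. R. Adamczak, *Moment inequalities for U-statistics*, Ann. Probab. **34** (2006).
2. R. Adamczak, M. Kotowski, B. Polaczyk and M. Strzelecki, *A note on concentration for polynomials in the Ising model*, Electron. J. Probab. **24** (2019).
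3. R. Adamczak and B. Polaczyk, *Concentration inequalities for some negatively dependent binary random variables*, ALEA **20** (2023).
4. J. Borcea, P. Brändén and T. M. Liggett, *Negative dependence and the geometry of polynomials*, J. Amer. Math. Soc. **22** (2009).
5. Z. Chen, K. Liu and E. Vigoda, *Optimal mixing of Glauber dynamics: entropy factorization via high-dimensional expansion*, Proc. STOC (2021).
6. V. H. de la Peña, *Decoupling and Khintchine's inequalities for U-statistics*, Ann. Probab. **20** (1992).
7. V. H. de la Peña and S. J. Montgomery-Smith, *Bounds on the tail probability of U-statistics and quadratic forms*, Bull. Amer. Math. Soc. **31** (1994).
8. V. H. de la Peña and S. J. Montgomery-Smith, *Decoupling inequalities for the tail probabilities of multivariate U-statistics*, Ann. Probab. **23** (1995).
9. T. Feder and M. Mihail, *Balanced matroids*, Proc. STOC (1992).
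10. E. Giné, R. Latała and J. Zinn, *Exponential and moment inequalities for U-statistics*, High Dimensional Probability II, Birkhäuser, 2000.
11. W. Hoeffding, *Probability inequalities for sums of bounded random variables*, J. Amer. Statist. Assoc. **58** (1963).
12. J. Hoffmann-Jørgensen, *Sums of independent Banach space valued random variables*, Studia Math. **52** (1974).
13. P. Ivanisvili, R. van Handel and A. Volberg, *Rademacher type and Enflo type coincide*, Ann. of Math. **192** (2020).
14. T. Kaufman, R. Kyng and F. Soldá, *Scalar and matrix Chernoff bounds from $\ell_\infty$-independence*, Proc. SODA (2022).
15. M. J. Klass and K. Nowicki, *Order of magnitude bounds for expectations of $\Delta_2$-functions of nonnegative random bilinear forms and generalized U-statistics*, Ann. Probab. **25** (1997).
16. S. Kwapień and W. A. Woyczyński, *Random Series and Stochastic Integrals: Single and Multiple*, Birkhäuser, 1992.
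17. R. Latała and J. Zinn, *Necessary and sufficient conditions for the strong law of large numbers for U-statistics*, Ann. Probab. **28** (2000).
18. S. J. Montgomery-Smith, *Comparison of sums of independent identically distributed random vectors*, Probab. Math. Statist. **14** (1993).
19. R. Pemantle and Y. Peres, *Concentration of Lipschitz functionals of determinantal and other strong Rayleigh measures*, Combin. Probab. Comput. **23** (2014).
20. G. Pisier, *Probabilistic methods in the geometry of Banach spaces*, Lecture Notes in Math. **1206**, Springer, 1986.
21. M. Zou, J. Xu, P. Ding and F. Han, *Decoupling and randomization for double-indexed permutation statistics*, arXiv:2601.20018 (2026).
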